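# Stability and validity of the fermionic TAP-equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the TAP free energy of the fermionic Ising spin glass is exact. For a solution with prescribed magnetizations and fillings we prove that stability and validity are lost at the same explicit temperature. This requires a correction to the second condition of Rehker and Oppermann. The two conditions also imply validity for all solutions at once, including those which depend on the couplings. At every positive temperature, chemical potential and uniform field, the equilibrium free energy is the minimum of the TAP free energy over an explicit set. The minimizers solve the TAP-equations in the thermodynamic limit.

## Introduction

The mean-field equations of Thouless, Anderson and Palmer [25] were carried over by Rehker and Oppermann [22] to the four-state model

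$$\mathcal H=-\frac12\sum_{ij}J_{ij}\sigma_i\sigma_j-\mu\sum_i n_i-\sum_i h_i\sigma_i .$$

Here $\sigma_i=n_{i\uparrow}-n_{i\downarrow}$, $n_i=n_{i\uparrow}+n_{i\downarrow}$, and the couplings are Gaussian with variance $1/N$. Following Plefka [21], they argued that the conditions for stability and for validity of their free energy coincide. Their argument locates a singularity of a formal expansion. It cannot exclude an earlier failure through discontinuous replica symmetry breaking.

The model is equivalent [10] to the spin-1 glass of Ghatak and Sherrington [11], whose TAP-equations go back to Yokota [26]. Panchenko [20] proved its Parisi formula. Auffinger and Chen [1] proved its TAP-equations at sufficiently high temperature, and the later results [8, 23] share this restriction.

More is known for two-state spins. Chen, Panchenko and Subag [6, 7] obtained TAP representations at all temperatures and showed that Plefka's first condition is necessary for validity. Gufler, Schertzer and Schmidt [13] related his second condition to the Hessian. These works do not derive validity from stability.

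We prove the equivalence for the fermionic model (Theorem 4). The main new step is a single-site inequality which excludes the discontinuous transition (Theorem 2). It uses the uniformity of the chemical potential, and it fails for general magnetizations and fillings. We then remove the restriction to high temperature (Theorem 5).

## 1. Fermionic TAP-equations

We take $J$ from the Gaussian orthogonal ensemble; its diagonal changes $\ln Z$ only by $o(N)$. Write $\langle f\rangle=N^{-1}\sum_if_i$ and $H(y)=\frac12y\cdot Jy$, so that $\mathbb EH(y)H(y')=\frac N2\langle yy'\rangle^2$. "With high probability" refers to $N\to\infty$. In this sense $\|J\|\le3$. Positive constants $c,C$ may change from line to line.

Summing over the two non-magnetic states gives the weights

$$Z(\sigma)=e^{\beta H(\sigma)+\beta h\cdot\sigma}\prod_i\omega(\sigma_i),\qquad\sigma\in\{-1,0,1\}^N,\tag{1}$$

with $\omega(\pm1)=e^{\beta\mu}$ and $\omega(0)=1+e^{2\beta\mu}$. We write $Z(A)$ for the sum over a set $A$ and $Z$ for the full sum. We allow any positive ratio $\omega(0)/\omega(1)$, which covers a Hubbard term or a crystal field.

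A non-fermionic state is described by $N$ magnetizations. Here we need a *profile* $p=(p_i)$ of probability laws on $\{-1,0,1\}$, and $p$ also denotes their product. Let $m_i,\tilde q_i$ be the first two moments of $p_i$, and let $\kappa_3,\kappa_4$ be its third and fourth cumulants. Put

$$v_i=\tilde q_i-m_i^2,\qquad\chi=\langle v\rangle,\qquad\xi_i=\sigma_i-m_i,\qquad\eta_i=\sigma_i^2-\tilde q_i .$$

The local filling is $\nu_i=1+(1-\tilde q_i)\tanh\beta\mu$. Up to a constant, and with $J_{ij}^2$ replaced by $1/N$, the free energy of [22] is $\mathcal F=-NT\Psi$, where

$$\Psi(p)=\frac\beta NH(m)+\beta\langle hm\rangle+\langle S(p)\rangle+\frac{\beta^2}4\chi^2,\qquad S(p_i)=\sum_\sigma p_i(\sigma)\ln\frac{\omega(\sigma)}{p_i(\sigma)}.\tag{2}$$

Let $\pi_{a,x}$ be the law proportional to $(e^{-x},2a,e^x)$. Stationarity of $\Psi$ gives the $2N$ TAP-equations $p=\mathcal Tp$, with

$$(\mathcal Tp)_i=\pi_{a,x_i},\qquad x_i=\beta h_i+\beta(Jm)_i-\beta^2\chi m_i,\qquad a=\frac{\omega(0)}{2\omega(1)}e^{-\beta^2\chi/2}.\tag{3}$$

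We call a profile *admissible* if $p_i=\pi_{a,x_i}$ with one $a$ for all sites. Every solution of (3) is admissible.

Three temperatures are attached to a profile. The first two are

$$T_1^2=\langle v^2\rangle,\qquad T_2^2=\tfrac12\langle\operatorname{Var}\xi^2\rangle=\tfrac12\langle\tilde q(1-\tilde q)\rangle+2\langle m^2-m^4\rangle-4\langle m^2(1-\tilde q)\rangle.\tag{4}$$

We put $T_s=\max(T_1,T_2)$. The third expresses the criterion for replica symmetry found in [20] and [7]. With $z$ standard normal, define at each site

$$\ell_s(z)=\sum_\sigma p_i(\sigma)e^{\sqrt sz\xi-s\xi^2/2},\qquad\psi(s)=\mathbb E\,\ell_s\ln\ell_s,$$

and set

$$T_*^2=\sup_{s>0}\frac{4\langle\psi(s)\rangle}{s^2}.\tag{5}$$

To study $\psi$, draw $\sigma$ from $p_i$ and observe $Y_s=s\sigma+W_s$, with $W$ a Brownian motion. The conditional law is $p^s(\sigma)\propto p_i(\sigma)e^{Y_s\sigma-s\sigma^2/2}$. Let $m_s,v_s$ be its mean and variance. The filtering equations, driven by the Brownian motion $dB=dY-m_sds$, read

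$$dp^s(\sigma)=p^s(\sigma)(\sigma-m_s)\,dB,\qquad dm_s=v_s\,dB,\qquad dv_s=\kappa_{3,s}\,dB-v_s^2\,ds.\tag{6}$$

The formulas of Girsanov and Itô give

$$\psi'=\tfrac12\mathbb E(m_s-m_0)^2\le\tfrac12v_0,\qquad\psi''=\tfrac12\mathbb Ev_s^2,\qquad\frac d{ds}\mathbb Ev_s^2=\mathbb E[\kappa_{3,s}^2-2v_s^3].\tag{7}$$

Thus $4\psi/s^2=2\int_0^1(1-t)\,\mathbb Ev_{ts}^2\,dt$, and $T_1\le T_*\le1$.

Moreover $4\psi/s^2$ is uniformly Lipschitz in $(p_i,s)$. For $s$ this follows from (7). For $p_i$, note that $\mathbb Ev_s^2$ is the average of $|y|\,v(y/|y|)^2$ at $y_\sigma=p_i(\sigma)e^{\sqrt sz\sigma-s\sigma^2/2}$, where $|\cdot|$ is the $\ell^1$ norm. This function of $y$ has bounded gradient, and the exponentials have mean one.

## 2. Stability

Plefka and Rehker and Oppermann treat the profile as independent of the couplings. Accordingly, a *prescribed* profile is a non-random sequence whose entries $p_i(\sigma)$ are bounded away from zero and whose empirical distribution converges. Its temperatures are understood as limits.

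**Theorem 1.** *At a prescribed profile the following hold with high probability.*

- *For $T>T_s$ the lowest eigenvalue of the Hessian of $\mathcal F$ in $(m,\tilde q)$ exceeds a positive constant.*
- *For $T=T_s$ it is $o(1)$.*
- *For $T_1<T<T_2$ there is a direction with bounded components in which the second variation of $-\Psi$ is at most $-c$.*

*Proof.* Use the coordinates $w=\delta m$ and $y=\delta\tilde q-2mw-\kappa_3w/v$. Put $d=\operatorname{Var}\xi^2-\kappa_3^2/v>0$. The second variation of $-\Psi$ is

$$\mathcal Q=\Big\langle\frac{w^2}v+\frac{y^2}d\Big\rangle+\beta^2\chi\langle w^2\rangle-\beta\langle w\,Jw\rangle-\frac{\beta^2}2\Big\langle y+\frac{\kappa_3w}v\Big\rangle^2.\tag{8}$$

Let $T>T_s$ and $\langle w^2\rangle=1$. We use the Sudakov–Fernique inequality, as was done for another TAP Hessian in [5]. Replacing $\langle wJw\rangle$ by $2\langle gw\rangle$, with $g$ a standard normal vector, can only lower the expected minimum of (8). The same holds after adding any non-random function.

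Put $w'=w-\beta vg$ and $\Sigma=\langle w'^2/v+y^2/d\rangle$. The new expression is

$$\Sigma+\beta^2\langle v(1-g^2)\rangle-\frac{\beta^2}2\big(\langle y+\kappa_3w'/v\rangle+\beta\langle\kappa_3g\rangle\big)^2 .$$

By Cauchy–Schwarz, $\langle y+\kappa_3w'/v\rangle^2\le2T_2^2\Sigma$. Since $\beta T_2<1$, the expression is at least $c\Sigma-o(1)$. The triangle inequality and $v\le1$ give $\Sigma\ge(1-\beta T_1)^2+\langle y^2/d\rangle-o(1)$. Both errors depend only on $g$ and vanish in mean.

Hence the minimum of $\mathcal Q-c\langle y^2/d\rangle$ has expectation bounded below by a positive constant. Gaussian concentration and homogeneity give the first assertion.

For the other two we build test vectors by Bolthausen's iteration [4]. Let $w^0_i$ be a continuous function of $p_i$ with $\langle(w^0)^2\rangle\to\rho>0$. Put $w^{-1}=0$ and

$$g^k=Jw^k-\beta\chi w^{k-1},\qquad w^{k+1}=\beta vg^k .$$

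The state evolution theorem [3, section 4] says that the empirical law of $(p_i,g_i^0,\dots,g_i^K)$ converges, together with its second moments. In the limit the $g^k$ are centred Gaussians, independent of $p_i$, with covariances $\lim\langle w^jw^k\rangle$. By induction these covariances equal $\delta_{jk}\,\rho\,(\beta T_1)^{2k}$. For $w=\sum_{k=0}^Kc_kw^k$ and $c_{K+1}=0$ we obtain, up to $o(1)$,

$$\mathcal Q=\Big\langle\frac{(c_0w^0)^2}v+\frac{y^2}d\Big\rangle-\frac{\beta^2}2\Big\langle y+\frac{c_0\kappa_3w^0}v\Big\rangle^2+\beta^2\chi\rho\sum_{k=0}^K(c_{k+1}-c_k)^2(\beta T_1)^{2k}.$$

At $T=T_1$ take $y=0$, $w^0=1$, $c_0=0$ and $c_1=\dots=c_K=1$. Then $\mathcal Q/\langle w^2\rangle\to2\beta^2\chi/K$, which is arbitrarily small.

For $T_1<T\le T_2$ take $y=d$, $w^0=\kappa_3$ and $c_0=\dots=c_K=1$ (or $w=0$ if $\langle\kappa_3^2\rangle\to0$). Then

$$\mathcal Q\to2T_2^2(1-\beta^2T_2^2)+O\big((\beta T_1)^{2K}\big).$$

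Truncating $w$ at a large constant changes this arbitrarily little, because second moments converge. This proves the third assertion. It also bounds the eigenvalue at $T_s$ from above, and continuity in $\beta$ bounds it from below. ∎

The last term of (4) is missing in [22]. It vanishes for $m=0$ and in the non-fermionic limit $\tilde q=1$, but it can be large. Near $m_i=\tilde q_i=\frac12$ the threshold is close to $1/4$, whereas the conditions of [22] give $1/\sqrt2$.

## 3. Replica symmetry of stable solutions

For two-state spins, estimates along the diffusion (6) were used by Jagannath and Tobasco [14] and by Lopatto [16] to study the de Almeida–Thouless line. In the fermionic model the parameter $a$ also flows. The following inequality controls the whole flow.

**Theorem 2.** *Every admissible profile satisfies*

$$T_1^2\le T_*^2\le\max\big(T_1^2,\ \tfrac23T_1^2+\tfrac13T_2^2\big)\le T_s^2.\tag{9}$$

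*Proof.* For a law on $\{-1,0,1\}$ put $r^2=4p(1)p(-1)=\tilde q^2-m^2$. Then

$$\kappa_4=v-6v^2+3r^2,\qquad\kappa_3^2-2v^3=v\kappa_4-p(0)r^2.\tag{10}$$

The first identity follows from $\sigma^3=\sigma$. For the second, $v(\kappa_4+2v^2)-\kappa_3^2$ is the Gram determinant of $1,\sigma,\sigma^2$. By Vandermonde's formula it equals $4p(-1)p(0)p(1)$.

For $\pi_{a,x}$ we have $r=1/(a+\cosh x)$, $p(0)=ar$ and $v=ar+(1-a^2)r^2$. We claim that there is $k(a)>0$, independent of $x$, with

$$\kappa_3^2-2v^3\le k(a)\,\kappa_4.\tag{11}$$

By (10) this means $(v-k)\kappa_4\le ar^3$.

If $a\ge1$, then $r\le1/(a+1)$ gives $v\ge r$. Take $k=1/6$. Completing the square,

$$(v-k)\kappa_4=-6v(v-k)^2+3r^2(v-k)\le\frac{3r^4}{8v}\le ar^3 .$$

If $a<1$, then $v$ and $v/r$ increase with $r\in(0,\infty)$. Hence $\kappa_4/v^2=1/v+3(r/v)^2-6$ decreases from $+\infty$ to $-6$. Let $k$ be the value of $v$ at its zero. Then $(v-k)\kappa_4\le0$, and (11) is proved.

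Now apply (6) at every site. The conditional laws are $\pi_{ae^{s/2},\,x_i+Y_s}$, so the first parameter remains non-random and common to all sites. Put

$$P(s)=\langle\mathbb Ev_s^2\rangle,\qquad Q(s)=\tfrac16\langle\mathbb E(v_s+3r_s^2)\rangle .$$

By (6) the drifts of $v_s$ and $r_s^2$ are $-v_s^2$ and $-r_s^2(1-m_s^2)$. Therefore $Q$ does not increase. Equations (7), (10) and (11) give

$$P'(s)\le6k(ae^{s/2})\,[Q(s)-P(s)]\le6k(ae^{s/2})\,[Q(0)-P(s)].$$

Thus $P$ cannot increase where it exceeds $Q(0)$, and $P(s)\le\max(P(0),Q(0))$. Here $P(0)=T_1^2$. Since $T_2^2=T_1^2+\frac12\langle\kappa_4\rangle$, we have $Q(0)=\frac23T_1^2+\frac13T_2^2$. Finally, $4\langle\psi\rangle/s^2$ is an average of values of $P$. ∎

Admissibility cannot be dropped. Let one seventh of the sites carry a law on $\{\pm1\}$ with $m^2=\frac12$, and let the others carry the uniform law on $\{0,1\}$. By (10), $\langle\kappa_4\rangle=-1/28$ and $P'(0)=1/112$. Hence $T_2<T_1<T_*$, and these inequalities persist for nearby profiles with positive entries. For $T_1<T<T_*$ such a profile is stable, but by the next theorem its TAP free energy is wrong.

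## 4. Free energy of a profile

To assign a true free energy to a profile which may depend on $J$, we use many copies of the system. This idea is due to Subag [24] and was applied to two-state spins in [7].

Let $n=\lceil\delta^{-3}\rceil$. Given $\sigma^1,\dots,\sigma^n$, let $\hat p_i$ be the empirical law of $\sigma_i^1,\dots,\sigma_i^n$. Let $B_\delta(p)$ consist of the tuples with

$$\langle|\hat p-p|\rangle\le\delta,\qquad|\langle\xi^k\xi^l\rangle-\chi\mathbf 1_{k=l}|\le\delta\quad\text{for all }k,l.\tag{12}$$

Define

$$\Psi_\delta(p)=\frac1{Nn}\ln\sum_{B_\delta(p)}\prod_kZ(\sigma^k)\le\frac1N\ln Z .$$

**Theorem 3.** *There is $c=c(\beta)>0$ with the following property. Fix $\varepsilon>0$ and a bound on $\langle h^2\rangle$, and let $\delta$ be small enough. With high probability, simultaneously for all profiles and all fields obeying this bound,*

$$c\,(T_*^2-T^2)_+^6-\varepsilon\ \le\ \Psi(p)-\Psi_\delta(p)\ \le\ \tfrac14(\beta-1/T_*)_+^2+\varepsilon.\tag{13}$$

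*Proof.* In the first three steps $p$ is non-random, and all estimates are uniform in $p$. For $b$ in a compact subset of $(0,\infty)$ put

$$L(A)=\sum_{\sigma\in A}p(\sigma)\exp\Big(bH(\xi)-\frac{Nb^2}4\langle\xi^2\rangle^2\Big).$$

Let $L$ be the full sum, so that $\mathbb EL=1$. Under the planted law $\mathbb P^*$ we draw $\sigma^*$ from $p$ and set $J=\tilde J+b\,\xi^*\xi^{*\mathsf T}/N$, with $\tilde J$ an independent copy of the couplings. For any set $A$, which may depend on $J$, a Gaussian shift gives $\mathbb EL(A)=\mathbb P^*(\sigma^*\in A)$. Under $\mathbb P^*$,

$$bH(\xi)=b\tilde H(\xi)+\tfrac12Nb^2R^2,\qquad R=\langle\xi\xi^*\rangle .$$

*Step 1: overlaps.* Suppose $bT_*\le1-\theta$ with $\theta>0$, and fix $\gamma>0$. Let $D_\sigma$ be the set of $\sigma'$ with $|\langle\xi\xi'\rangle|>\gamma$ or $|\langle\eta\eta'\rangle|>\gamma$. We claim that for some $c>0$, with $G=\{\sigma:L(D_\sigma)\le e^{-cN}\}$,

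$$\mathbb EL(G^c)\le e^{-cN},\qquad\mathbb E[L;\,L>e^{\varepsilon'N}]\to0\quad\text{for every }\varepsilon'>0.\tag{14}$$

Following El Alaoui and Krzakala [9], fix $\sigma^*$ and a window $|R-t|\le\rho$. Put $s=b^2|t|$. Use Guerra's interpolation [12] from $\sqrt s\,z\cdot\xi$ to $b\tilde H(\xi)$, subtracting half the variance throughout. The derivative of the mean logarithm per site is the average of $\frac s2\langle\xi\xi'\rangle-\frac{b^2}4\langle\xi\xi'\rangle^2$, which is at most $b^2t^2/4$. In the window $R^2\le2tR-t^2+\rho^2$. Hence

$$\frac1N\tilde{\mathbb E}\ln L(|R-t|\le\rho)\le\big\langle\mathbb E_z\ln\ell_s(z\pm\sqrt s\,\xi^*)\big\rangle-\frac{b^2t^2}4+\frac{b^2\rho^2}2,$$

where $\pm$ is the sign of $t$.

Averaged over $\sigma^*$, the first term is $\langle\mathbb E\,\ell_s(z)\ln\ell_s(\pm z)\rangle$. By positivity of relative entropy this is at most $\langle\psi(s)\rangle\le(1-\theta)b^2t^2/4$. Apply Hoeffding's inequality in $\sigma^*$ and Gaussian concentration in $\tilde J$ to finitely many narrow windows. For every $\gamma'>0$ we find $L(|R|>\gamma')\le e^{-cN}$, outside an event of exponentially small $\mathbb P^*$-probability.

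On the remaining configurations, for $A$ independent of $\tilde J$,

$$\tilde{\mathbb E}L(A\cap\{|R|\le\gamma'\})\le e^{Nb^2\gamma'^2/2}p(A).$$

Take for $A$ first the set $\{|\langle\eta\eta^*\rangle|>\gamma\}$, which has $p(A)\le2e^{-N\gamma^2/2}$, and then the whole space. Markov's inequality with small $\gamma'$ gives (14).

*Step 2: lower bound.* Keep $n$ fixed. Let $B$ be the set (12) with tolerance $\delta/2$ or $2\delta$, and put

$$f(b)=\frac1{Nn}\mathbb E\ln\sum_B\prod_kp(\sigma^k)e^{bH(\xi^k)}.$$

This function is convex. By (12) and Jensen's inequality,

$$f(b)\le\frac{b^2\chi^2}4+\frac1N\mathbb E\ln L+C\delta\le\frac{b^2\chi^2}4+C\delta.\tag{15}$$

Suppose $bT_*\le1-\theta$. Take $\gamma=\delta^3$ and $G'=G\cap\{|\langle\xi^2\rangle-\chi|\le\gamma\}$. By (14) and the law of large numbers, $\mathbb E[L(G');L\le e^{\varepsilon'N}]\to1$. For large $N$ this forces

$$\mathbb P\big(L(G')\ge\tfrac12\big)\ge\tfrac14e^{-\varepsilon'N}.\tag{16}$$

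On this event choose successively $\sigma^k\in G'\setminus\bigcup_{l<k}D_{\sigma^l}$. The resulting tuples have total $L$-weight at least $(\frac12-ne^{-cN})^n$. They lie in $B$ for small $\delta$, because the averages over $k$ of $\xi^k$ and of $\eta^k$ have mean square at most $4/n+\gamma\le5\delta^3$. Since $\varepsilon'$ is arbitrary, Gaussian concentration gives $f(b)\ge b^2\chi^2/4-C\delta$ for large $N$.

Put $b_j=\min(\beta,1/T_*)-j\sqrt\delta$. Use the last bound at $b_1$ and (15) at $b_2$. Extrapolating the chord by convexity yields

$$f(\beta)\ge\frac{\beta^2\chi^2}4-\frac14(\beta-1/T_*)_+^2-C\sqrt\delta.\tag{17}$$

*Step 3: upper bound.* Take $b=\beta$ and $\Delta=\sup_s[\langle\psi(s)\rangle-s^2/(4\beta^2)]$. If $T_*>T$, the Lipschitz property gives an $s\ge c(T_*^2-T^2)$ with $4\langle\psi\rangle/s^2\ge(T_*^2+T^2)/2$. Hence $\Delta\ge c(T_*^2-T^2)_+^3$.

As in [15], observe the matrix with planted strength $\sqrt\tau\beta$, together with $\sqrt{(1-\tau)s}\,\xi^*+z$. The mean log-likelihood ratio per site equals $\langle\psi(s)\rangle$ at $\tau=0$. Its $\tau$-derivative is the mean posterior average of $\beta^2R^2/4-sR/2$, which is at least $-s^2/(4\beta^2)$. Thus $\mathbb E^*\ln L\ge N\Delta$.

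Changing one $\sigma_i^*$ changes $\ln L$ by at most $C$. Concentration in $\sigma^*$ and $\tilde J$ therefore gives

$$\mathbb E[L;\,L\le e^{N\Delta/2}]=\mathbb P^*(L\le e^{N\Delta/2})\le2e^{-2cN\Delta^2}.$$

By Markov's inequality, $\mathbb P(L>e^{-cN\Delta^2})\le2e^{-cN\Delta^2}+e^{-N\Delta/2}$. Together with $\mathbb E\ln L\le0$ and concentration under $\mathbb P$, this gives

$$N^{-1}\mathbb E\ln L\le-c\,(T_*^2-T^2)_+^6+o(1).\tag{18}$$

*Step 4: all profiles.* Consider the profiles whose entries are positive multiples of $1/K$, with $K=\lceil C/\delta\rceil$. There are at most $K^{2N}$ of them. On $B$ the variance of $n^{-1}\sum_kH(\xi^k)$ is at most $CN\delta^2$. So the random variable averaged in $f(\beta)$ deviates from its mean by more than $\sqrt\delta$ with probability at most $2e^{-cN/\delta}$. For small $\delta$ a union bound covers all these profiles.

For such a profile and a tuple in $B$, with $\hat m$ the mean of $\hat p$,

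$$\frac1{Nn}\sum_k\ln\frac{Z(\sigma^k)}{p(\sigma^k)e^{\beta H(\xi^k)}}=\frac\beta NH(m)+\beta\langle hm\rangle+\beta\langle(Jm+h)(\hat m-m)\rangle+\Big\langle\sum_\sigma\hat p\ln\frac\omega p\Big\rangle .$$

When $\|J\|\le3$ the right side is $\Psi(p)-\beta^2\chi^2/4+O(\sqrt\delta)$.

For an arbitrary profile, $B_\delta(p)$ lies between the two sets $B$ of a nearest grid profile. Since $\Psi$ and $T_*$ are uniformly continuous, (15), (17) and (18) give (13). ∎

Thus the TAP free energy is exact precisely when $T_*\le T$. Theorem 2 turns this into an algebraic test.

**Corollary.** *With high probability, every solution of (3) with $T_1\le T$ and $T_2\le T$ satisfies $|\Psi(p)-\Psi_\delta(p)|\le\varepsilon$, however it depends on the couplings.*

## 5. Equivalence of stability and validity

We return to the setting of [21, 22], where one copy of the system suffices. Fix a prescribed admissible profile. At each temperature choose the conjugate fields $h_i$ and the ratio $\omega(0)/\omega(1)$ so that (3) holds. Then $\langle h^2\rangle$ is bounded with high probability.

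Put $U=\langle\xi^2\rangle-\chi$. Inserting (3) in (1) gives, with $b=\beta$, the identity

$$Z(\sigma)=e^{N\Psi(p)}\,L(\{\sigma\})\,e^{N\beta^2U^2/4}.\tag{19}$$

We call the TAP free energy *valid* at $T$ if, for all sufficiently small $\delta>0$,

$$N^{-1}\ln Z(|U|\le\delta)-\Psi(p)\to0\quad\text{in probability}.\tag{20}$$

**Theorem 4.** *For a prescribed admissible profile, stability and validity are both lost at $T_s$. More precisely:*

*(a) For $T>T_s$ the TAP free energy is valid. The Gibbs measure conditioned on $|U|\le\delta$ is enclosed by an extensive free energy barrier. Its averages of $\sigma_i$ and $\sigma_i^2$ differ from $m_i$ and $\tilde q_i$ by $o(1)$ in mean square over the sites.*

*(b) For $T<T_s$ it is not valid, except possibly at the single temperature $T_*$.*

*Proof.* (a) Bernstein's inequality gives $p(|U|\ge t)\le2\exp[-Nt^2/(4T_2^2+Ct)]$. Since $\beta T_2<1$, (19) shows that for small $\delta$ and every $\gamma'\in(0,\delta)$

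$$\mathbb E\big[e^{-N\Psi}Z(\gamma'\le|U|\le\delta)\big]\le e^{-cN}.\tag{21}$$

The region $|U|\le\gamma'$ contributes at most $Le^{N\beta^2\gamma'^2/4}$ to $e^{-N\Psi}Z$. This proves the upper bound in (20).

By Theorem 2, $\beta T_*<1$. Hence (16) and Gaussian concentration give $L(|U|\le\delta)\ge e^{-o(N)}$ with high probability. This proves (20), and (21) is the barrier.

By (14), for every $\gamma>0$ the quantity

$$\sum_\sigma L(\{\sigma\})L(D_\sigma)\le L\,e^{-cN}+L\cdot L(G^c)$$

is exponentially small with high probability. Use (21) with $\gamma'$ so small that the last factor in (19) does not spoil this. Then two independent samples from the conditioned measure have $\langle\xi\xi'\rangle\to0$ and $\langle\eta\eta'\rangle\to0$. The thermal averages of these overlaps are the two mean square errors.

(b) If $T<T_*$, then (18) gives $L\le e^{-cN}$ with high probability. By (19) the left side of (20) stays below a negative constant for small $\delta$.

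If $T_*<T<T_s$, then $T_1<T<T_2$. Move a small distance $t$ in the direction given by Theorem 1. As $p$ is stationary, the new profile satisfies $\Psi(p^t)\ge\Psi(p)+ct^2$. It still has $T_*(p^t)<T$. Theorem 3 gives $\Psi_{\delta'}(p^t)\ge\Psi(p)+ct^2/2$ for small $\delta'$.

Every configuration occurring in $B_{\delta'}(p^t)$ has $|U|\le\delta'+Ct$, which we can make smaller than $\delta$. So the left side of (20) stays above a positive constant. ∎

The homogeneous paramagnet is a prescribed profile with conjugate field $h=0$. It has $T_1=\tilde q$ and $T_2^2=\tilde q(1-\tilde q)/2$. The two limits of its existence as a state meet at $T=\tilde q=1/3$, the known tricritical temperature [10].

## 6. TAP-equations at arbitrary temperature

Let $h$ be uniform and $\phi=\lim N^{-1}\ln Z$. For two-state spins, Chen and Panchenko [6] evaluated the TAP functional through the Parisi formula. We follow this route, with a control argument in the manner of [2, 18].

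We use Theorems 1 and 2 of [20], which hold for any finite set of spin values with positive weights. Restrict the partition function to $|\langle\sigma^2\rangle-u|\le\varepsilon_N$, with $\varepsilon_N\to0$ slowly enough. Then $N^{-1}\ln Z$ converges to

$$\mathcal P(u)=\inf_{\zeta,\lambda}\Big[\Phi(0,\beta h)-\lambda u-\frac{\beta^2}2\int_0^ut\zeta(t)\,dt\Big],\tag{22}$$

and $\phi=\sup_u\mathcal P(u)$. Here $\zeta$ is a distribution function on $[0,u]$, $\lambda$ is real, and

$$\Phi_t+\frac{\beta^2}2(\Phi_{xx}+\zeta\Phi_x^2)=0,\qquad\Phi(u,x)=\ln\sum_\sigma\omega(\sigma)e^{x\sigma+\lambda\sigma^2}.\tag{23}$$

For $0<u<1$ the infimum is attained, by compactness in $\zeta$ and coercivity in $\lambda$. Let $q(u)$, the Edwards–Anderson parameter, be the largest support point of a minimizing $\zeta$.

By a *pure state* we mean the Gibbs measure conditioned on a set of weight $e^{-o(N)}$, under which $\langle\sigma^2\rangle$ concentrates at some $u\in(0,1)$ and the overlap of two samples concentrates at $q(u)$.

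**Theorem 5.** *For all $T>0$, $\mu$ and $h$ the following hold in probability.*

*(a) $\max\{\Psi(p):T_*(p)\le T\}\to\phi$.*

*(b) All profiles with $\Psi(p)\to\phi$ and $T_*(p)\le T+o(1)$ satisfy the TAP-equations, in the sense that $\langle|p-\mathcal Tp|^2\rangle\to0$.*

*(c) The single-site marginals of any pure state form such a profile.*

*Proof.* Theorem 3 gives, uniformly in $p$,

$$\Psi(p)\le\phi+\tfrac14(\beta-1/T_*)_+^2+o(1).\tag{24}$$

This is the upper bound in (a).

For (b) put $p^t=(1-t)p+t\mathcal Tp$. The entropy is concave, and the rest of $\Psi$ has bounded second derivative in $t$. Hence

$$\Psi(p^t)\ge\Psi(p)+t\Big\langle\sum_\sigma p\ln\frac p{\mathcal Tp}\Big\rangle-Ct^2 .$$

Since $T_*^2$ is Lipschitz, (24) gives $\Psi(p^t)\le\phi+Ct^2+o(1)$. Letting $N\to\infty$ and then $t\to0$ shows that the relative entropy tends to zero. Pinsker's inequality proves (b).

It remains to construct profiles for (a) and to prove (c). Changing $\varepsilon N$ spins changes $\ln Z(\sigma)$ by $O(N\sqrt\varepsilon)$, and can be done in $e^{O(N\varepsilon\ln(1/\varepsilon))}$ ways. So $\mathcal P$ is continuous on $[0,1]$, and it suffices to treat $u\in(0,1)$.

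*Step 1: optimality conditions.* Fix a minimizer $(\zeta,\lambda)$ and write $q=q(u)$. Let

$$dX=\beta^2\zeta\,\Phi_x(t,X)\,dt+\beta\,dB,\qquad X_0=\beta h .$$

Differentiating (23) shows that $M_t=\Phi_x(t,X_t)$ and $\Phi_\lambda(t,X_t)$ are martingales. As in [14], it also shows that the derivative of (22) in the direction $\zeta'-\zeta$ is $\frac{\beta^2}2\int\Gamma\,d(\zeta'-\zeta)$, where

$$\Gamma(t)=\int_t^u(\mathbb EM_{t'}^2-t')\,dt' .$$

Therefore $\mathbb E\Phi_\lambda(t,X_t)=u$, and $\Gamma$ is minimal on the support of $\zeta$.

Since $\Phi_x^2<\Phi_\lambda$ at time $u$, we have $\Gamma'(u)>0$, so $q<u$. Minimality at $q$ gives $\mathbb EM_q^2=q$. For $q=0$ this follows from $\Gamma'(0)=-M_0^2\ge0$.

On $[q,u]$ we have $\zeta=1$. Put $\bar\lambda=\lambda+\beta^2(u-q)/2$ and $s=\beta^2(t-q)$. Then

$$\Phi(t,x)=\ln\sum_\sigma\omega(\sigma)e^{x\sigma+(\bar\lambda-s/2)\sigma^2}.$$

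So $X_t-X_q$ is the observation process $Y_s$ of section 1 for the random law $\pi\propto\omega(\sigma)e^{X_q\sigma+\bar\lambda\sigma^2}$. By (7), $\Gamma(t)\ge\Gamma(q)$ becomes

$$\mathbb E\psi_\pi(s)\le\frac{s^2}{4\beta^2}\tag{25}$$

for $s\le\beta^2(u-q)$. It extends to larger $s$ because $\mathbb E\psi_\pi'\le(u-q)/2$.

*Step 2: a ground state problem.* Let $V(m)$ be the maximum of $S+\bar\lambda\tilde q$ over single-site laws of mean $m$, and let $\pi^m$ be the maximizer. Both are continuous on $[-1,1]$. We have $V''=-1/v\le-1$, $\Phi(q,x)=\max_m[V(m)+xm]$ and $\pi=\pi^{M_q}$. Put

$$\mathcal U(m)=\frac\beta NH(m)+\langle\beta hm+V(m)\rangle,\qquad E_0=\Phi(0,\beta h)-\frac{\beta^2}2\int_0^qt\zeta\,dt .$$

Take maxima over $m\in[-1,1]^N$ with $|\langle m^2\rangle-q|\le\varepsilon_N$. We claim that for Lipschitz $f$

$$\max\mathcal U\ge E_0-o(1),\qquad\max[\,\mathcal U+\langle f(m)\rangle]\le E_0+\ln\mathbb Ee^{f(M_q)}+\tfrac12\operatorname{Lip}(f)^2+o(1).\tag{26}$$

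For $q=0$ this is immediate, since then $M_0=0$ and $E_0=V(0)$. Let $q>0$.

Round each $m_i$ to a multiple of $1/k$, up or down so that $\langle m^2\rangle$ changes by $O(1/N)$. Apply (22) to this grid of spin values, with weights $e^{k(V+f)}$ and inverse temperature $k\beta$. Up to errors which vanish as $N\to\infty$ and then $k\to\infty$, the second maximum in (26) is

$$\inf_{\gamma,\lambda'}\Big[\Theta(0,\beta h)-\lambda'q-\frac{\beta^2}2\int_0^qt\gamma\,dt\Big].\tag{27}$$

Here $\gamma:[0,q]\to[0,k]$ is non-decreasing. The function $\Theta$ solves the differential equation (23) with $\gamma$ in place of $\zeta$, and

$$\Theta(q,x)=k^{-1}\ln\sum_\tau e^{k(V(\tau)+f(\tau)+x\tau+\lambda'\tau^2)} .$$

For the upper bound take $\gamma=\zeta$ and $\lambda'=0$. By Itô's formula $e^{(\Theta-\Phi)(t,X_t)}$ is a submartingale, because $\zeta\le1$. At time $q$, the bound $V''\le-1$ gives

$$\Theta-\Phi\le f(\Phi_x)+\tfrac12\operatorname{Lip}(f)^2+k^{-1}\ln(2k+1).$$

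This proves the second inequality in (26).

For the lower bound let $f=0$. Round $\theta M_q$ at random to a neighbouring grid point $\tau$, preserving the mean. By continuity we can choose $\theta\le1$ so that $\mathbb E\tau^2=q$. Then $1-\theta^2\le1/(4qk^2)$. For any bounded adapted process $\alpha$, Itô's formula gives

$$\Theta(0,\beta h)\ge\mathbb E\Big[\Theta\Big(q,\ \beta h+\beta B_q+\beta^2\!\int_0^q\!\gamma\alpha\,dt\Big)-\frac{\beta^2}2\int_0^q\gamma\alpha^2dt\Big].$$

Take $\alpha=\theta M$ and use $\Theta(q,x)\ge V(\tau)+x\tau+\lambda'\tau^2$. The multiplier $\lambda'$ cancels. Since $\gamma\le k$, the bracket in (27) is at least

$$\mathbb E[V(M_q)+\beta M_q(h+B_q)]+\frac{\beta^2}2\int_0^q\gamma\,(\mathbb EM_t^2-t)\,dt,\tag{28}$$

up to an error which vanishes uniformly as $k\to\infty$.

The last integral equals $\int(\Gamma(t)-\Gamma(q))\,d\gamma(t)$. It is non-negative, and zero for $\gamma=\zeta$. For $\Phi$, $\zeta$ and $\alpha=M$ the same calculation is an equality, so the first term of (28) is $E_0$. This proves (26).

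*Step 3: conclusion.* Use (26) with $\pm\varepsilon f$ and let $\varepsilon\to0$. It follows that a maximizer $m$ of $\mathcal U$ has $\mathcal U(m)\to E_0$, and that its empirical law converges to the law of $M_q$.

Put $p_i=\pi^{m_i}$. Then $\langle\tilde q\rangle\to u$ and $\chi\to u-q$, so

$$\Psi(p)=\mathcal U(m)-\bar\lambda\langle\tilde q\rangle+\frac{\beta^2\chi^2}4\ \to\ E_0-\lambda u-\frac{\beta^2}4(u^2-q^2)=\mathcal P(u).\tag{29}$$

By (25) and the uniform Lipschitz property, $T_*(p)\le T+o(1)$. The same construction at a slightly lower temperature gives profiles with $T_*\le T$. Since $\phi$ is continuous in $\beta$, and so is $\Psi$ uniformly in $p$, this proves (a).

For (c), let $p$ be the marginals of a pure state. The variance of the overlap is the thermal average of $\langle\xi\xi'\rangle^2+2\langle m\xi\rangle^2$. Hence $\langle\xi\xi'\rangle\to0$ and $\langle\xi^2\rangle-\chi\to0$. For $n$ independent samples the mean of $\langle|\hat p-p|\rangle$ is at most $2/\sqrt n$. So for small $\delta$ they satisfy (12) with probability bounded below, and $\Psi_\delta(p)\ge\phi-o(1)$.

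For a general profile the first equality in (29) becomes "$\le$". Thus (26) gives $\Psi(p)\le\mathcal P(u)+o(1)\le\phi+o(1)$. The left inequality in (13) now forces $\Psi(p)\to\phi$ and $T_*\le T+o(1)$. ∎

## 7. Outlook

Theorem 4 leaves open the temperatures $T=T_s$ and $T=T_*$. It concerns exactness of the free energy at real couplings, and not the convergence of Plefka's series at complex ones.

For solutions which depend on the couplings we have shown that the first condition is necessary and that the two together are sufficient. The second need not describe the Hessian at such solutions, as Owen [19] pointed out for two-state spins (see also [13]). It would be interesting to know whether $T_*$ can be replaced by $T_1$ in Theorem 5(a).

Unlike the high-temperature result [1], Theorem 5 gives no rate of convergence. It also does not determine the support of $\zeta$, which is known to be an interval in the two-state model in zero field [17].

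## References

[1] A. Auffinger and C. X. Chen. arXiv:2103.13661, 2021.

[2] A. Auffinger and W.-K. Chen. *Commun. Math. Phys.*, 335:1429, 2015.

[3] R. Berthier, A. Montanari, and P.-M. Nguyen. arXiv:1708.03950, 2017.

[4] E. Bolthausen. *Commun. Math. Phys.*, 325:333, 2014.

[5] M. Celentano. arXiv:2208.09550, 2022.

[6] W.-K. Chen and D. Panchenko. *Commun. Math. Phys.*, 362:219, 2018.

[7] W.-K. Chen, D. Panchenko, and E. Subag. arXiv:1812.05066, 2018.

[8] Y. Chen and K. Fierro. arXiv:2608.10515, 2026.

[9] A. El Alaoui and F. Krzakala. arXiv:1801.01593, 2018.

[10] H. Feldmann and R. Oppermann. cond-mat/9910034, 1999.

[11] S. K. Ghatak and D. Sherrington. *J. Phys. C*, 10:3149, 1977.

[12] F. Guerra. *Commun. Math. Phys.*, 233:1, 2003.

[13] S. Gufler, A. Schertzer, and M. A. Schmidt. arXiv:2209.08985, 2022.

[14] A. Jagannath and I. Tobasco. *Probab. Theory Relat. Fields*, 167:615, 2017.

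[15] F. Krzakala, J. Xu, and L. Zdeborová. arXiv:1603.08447, 2016.

[16] P. Lopatto. arXiv:2604.11921, 2026.

[17] P. Lopatto. arXiv:2607.11756, 2026.

[18] J.-C. Mourrat. arXiv:2308.10715, 2023.

[19] J. C. Owen. *J. Phys. C*, 15:L1071, 1982.

[20] D. Panchenko. *Rev. Math. Phys.*, 17:793, 2005. math/0405362.

[21] T. Plefka. *J. Phys. A*, 15:1971, 1982.

[22] M. Rehker and R. Oppermann. cond-mat/9806092, 1998.

[23] Y. Sheng and Q. Wu. arXiv:2312.15774, 2023.

[24] E. Subag. arXiv:1804.10576, 2018.

[25] D. J. Thouless, P. W. Anderson, and R. G. Palmer. *Phil. Mag.*, 35:593, 1977.

[26] T. Yokota. *J. Phys.: Condens. Matter*, 4:2615, 1992.
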